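\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ric}{Ric}

\newcommand{\boA}{\mathcal{A}}
\newcommand{\boE}{\mathcal{E}}
\newcommand{\boF}{\mathcal{F}}
\newcommand{\boL}{\mathcal{L}}
\newcommand{\boM}{\mathcal{M}}
\newcommand{\boS}{\mathcal{S}}
\newcommand{\boZ}{\mathcal{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bM}{\overline{M}}
\newcommand{\wh}{\widehat}

\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thA}{Theorem A}
\newtheorem*{thB}{Theorem B}
\newtheorem*{cor*}{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
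\newtheorem{remarq}{Remark}

\title[Least area minimal surfaces and geometric limits]{Least area minimal surfaces and geometric limits of hyperbolic $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a complete hyperbolic $3$-manifold $M$, let $\boA_1(M)$ be the least area of a closed minimal surface in $M$. Mazet and Rosenberg showed that, in finite volume, $\boA_1$ is lower semi-continuous for the geometric convergence, and continuous under a non-degeneracy assumption. We give an asymptotic formula for $\boA_1$ along any such converging sequence. It needs no assumption and its error is negligible compared to the change of volume. We also prove that, for some $\alpha>2\pi$, $\min(\boA_1,\alpha)$ is continuous with no restriction on the volume. The inequality $\boA_1\ge 2\pi$ turns out to be true when the volume is large or infinite, and false for infinitely many manifolds.
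\end{abstract}

\maketitle

\section{Introduction}

In a hyperbolic $3$-manifold, a closed orientable stable minimal surface has area at least $2\pi$; this observation goes back to Uhlenbeck and Hass \cite{Has}. Much less is known about unstable surfaces. For a closed embedded surface $\Sigma$ in an orientable $3$-manifold $M$, let $a(\Sigma)$ be its area if it is two-sided and twice its area otherwise. Mazet and Rosenberg \cite{MaRo1} introduced the quantity
$$
\boA_1(M)=\inf\{a(\Sigma),\ \Sigma\subset M\text{ a closed embedded minimal surface}\},
$$
with $\inf\emptyset=+\infty$. For finite volume hyperbolic manifolds they obtained $\boA_1(M)\ge2\pi$ when the Heegaard genus is at least $6$. The only bound they give for all hyperbolic manifolds is $0.104$ (see the introduction of \cite{MaRo2}).

With the aim of removing the assumption on the Heegaard genus, they studied $\boA_1$ along a geometrically converging sequence $M_i\to\bM$ of finite volume hyperbolic manifolds. The main theorem of \cite{MaRo2} says that $\boA_1(\bM)\le\liminf\boA_1(M_i)$, and that $\boA_1(M_i)\to\boA_1(\bM)$ unless $\boA_1(\bM)$ is realized by a separating surface which is stable-unstable (its first Jacobi eigenvalue is $0$). This gives no rate of convergence, leaves the limit undetermined in the degenerate case and does not apply when the volumes are unbounded. We address these three points.

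Assume that $\bM$ has $k$ cusps and write its cusp tori, scaled to have area $1$, as $\CC/\Lambda_j$. The manifolds close to $\bM$ are its Dehn fillings $M_\omega$, where $\omega=(\omega_1,\dots,\omega_k)$ and each $\omega_j$ is either a long primitive vector of $\Lambda_j$ or $\infty$. We put
$$
z=(\omega_1^{-2},\dots,\omega_k^{-2})\in\CC^k,\qquad |z|=\sum_j|\omega_j|^{-2}.
$$
Neumann and Zagier \cite{NeZa} proved that
\begin{equation}\label{eq:NZ}
\vol(M_\omega)=\vol(\bM)-\pi^2|z|+O(|z|^2).
\end{equation}
Our first result is the analogous formula for $\boA_1$.

Borrowing a word from Song \cite{Son2}, we call a two-sided minimal surface \emph{mixed} if it is the leaf $s=0$ of a foliation of a neighborhood by closed surfaces such that, for all $s\neq0$, the mean curvature vector points strictly in the direction of decreasing $s$. A mixed surface of $\bM$ \emph{disappears} in $M_\omega$ if the copy in $M_\omega$ of a small fixed neighborhood of it contains no closed minimal surface (Definition~\ref{def:disappear}). We apply this word to mixed surfaces only.

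\begin{thA}
Let $\bM$ be a finite volume hyperbolic $3$-manifold with $k\ge1$ cusps. Let $\boM$ be the set of its minimal surfaces $\Sigma$ with index at most $1$ and $a(\Sigma)\le2\vol(\bM)$. Only finitely many of them are mixed. For $|z|$ small, $a$ has a minimum $A(\omega)$ on the elements of $\boM$ that do not disappear in $M_\omega$; let $\boL(\omega)$ be the set where it is attained. There are bounded functions $c_1,\dots,c_k:\boM\to\CC$ such that, as $z\to0$,
$$
\boA_1(M_\omega)=A(\omega)+\min_{\Sigma\in\boL(\omega)}\operatorname{Re}\sum_{j=1}^k\frac{c_j(\Sigma)}{\omega_j^2}+o(|z|).
$$
\end{thA}

\begin{cor*}
Let $\bM$ be a finite volume hyperbolic $3$-manifold. There are a constant $C$ and a finite set $E\subset\R$ with $\min E=\boA_1(\bM)$ such that, for any sequence $M_i\to\bM$ and $i$ large,
$$
\dist(\boA_1(M_i),E)\le C\big(\vol(\bM)-\vol(M_i)\big).
$$
If at least one surface realizing $\boA_1(\bM)$ is not mixed, then
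$$
|\boA_1(M_i)-\boA_1(\bM)|\le C\big(\vol(\bM)-\vol(M_i)\big).
$$
\end{cor*}

A mixed surface that realizes $\boA_1(\bM)$ is stable-unstable and separating (Lemma~\ref{lem:mixed}). So the corollary contains both assertions of the theorem of \cite{MaRo2} and turns them into Lipschitz estimates. It also gives continuity when the surface is stable-unstable but not mixed.

The second result allows arbitrary volumes.

\begin{thB}
There are constants $\alpha>2\pi$ and $V_0$ such that the following holds for complete hyperbolic $3$-manifolds.
\begin{enumerate}
\item For any geometrically converging sequence $M_i\to\bM$ of pointed manifolds, of finite or infinite volume,
$$\min(\boA_1(M_i),\alpha)\to\min(\boA_1(\bM),\alpha).$$
\item If $V_0<\vol(M)\le+\infty$, then $\boA_1(M)\ge\alpha$.
\item If $V=\vol(M)$ is finite, then
$$
2\pi\big(1-e^{-V/2\pi}\big)\le\boA_1(M)\le2\sqrt{V(V+\pi\ell)},
$$
where $\ell$ is the length of a shortest closed geodesic if $M$ is compact and $\ell=0$ otherwise.
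\end{enumerate}
\end{thB}

Item (2) answers positively the question on infinite volume manifolds asked in the introduction of \cite{MaRo2}. Item (3) shows that the assumption on the Heegaard genus cannot simply be dropped. Indeed the Weeks manifold has $V<0.943$ and $\ell<0.585$, so $\boA_1<3.24$. The figure-eight knot complement has $V<2.03$, so it has $\boA_1<4.06$, and so do all but finitely many of its fillings. By (1), (2) and the compactness of the set of manifolds of volume at most $V_0$, the manifolds with $\boA_1\le2\pi$ form a compact set on which $\boA_1$ is continuous. Thus $\boA_1$ attains its minimum over all hyperbolic $3$-manifolds. Since $V>0.942$ always \cite{GaMeMi,Mil}, this minimum lies between $0.87$ and $3.24$.

We do not prove that $\boA_1$ is continuous at every finite volume manifold, because we do not know whether mixed surfaces exist there. Remark~\ref{rem:jump} explains how such a surface would produce an actual jump. In infinite volume, some truncation is necessary (Remark~\ref{rem:trunc}).

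For Theorem~A we rely on the fact, proved in \cite{MaRo2}, that least area surfaces stay away from the short geodesics. The problem then concerns a smooth family of metrics on a fixed manifold. Two difficulties remain. The least area surfaces may converge with multiplicity $2$, so they cannot be treated as graphs. We differentiate $\boA_1$ along a path of metrics instead, as Marques, Neves and Song \cite{MaNeSo} do with widths. Moreover $\boA_1$ could jump along this path, so we bend it by a conformal term of higher order which prevents the mixed surfaces from reappearing. For Theorem~B we use the second variation of isoperimetric surfaces, in the manner of Bavard and Pansu \cite{BaPa} and Bray \cite{Bra}, together with a uniform improvement of the bound of Uhlenbeck and Hass.

Section~\ref{sec:hyp} describes the metrics of Dehn fillings. Section~\ref{sec:A1} lists the known results we need and gives upper bounds for $\boA_1$. Section~\ref{sec:stable} deals with stable and mixed surfaces. The two inequalities of Theorem~A are proved in Sections~\ref{sec:upper} and \ref{sec:lower}, and Theorem~B in Section~\ref{sec:large}. The area estimate for almost stable surfaces is postponed to Appendix~\ref{sec:app}.

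\subsection*{Preliminary remarks}
All $3$-manifolds are connected and orientable, and hyperbolic ones are complete. Minimal surfaces are closed, connected and embedded. We write $|S|$ for area, $P$ for perimeter and $M_{[\eps,\infty)}$ for the $\eps$-thick part.

Let $\wh\Sigma$ be $\Sigma$ if it is two-sided and its two-sided double cover otherwise. Thus $a(\Sigma)=|\wh\Sigma|$ and $\wh\Sigma$ has a unit normal $\nu$. The graph of a function $u$ on $\wh\Sigma$ is the surface $x\mapsto\exp_x(u(x)\nu(x))$. The mean curvature is $H=\Div\nu$, and a domain is mean convex if $H\ge0$ for the outward normal. We set
$$
Q(\zeta)=\int_{\wh\Sigma}|\nabla\zeta|^2-(|\mathrm{II}|^2+\Ric(\nu,\nu))\zeta^2 .
$$
Its first eigenvalue is $\lambda_1$ and $\xi>0$ is the first eigenfunction with $\int\xi^2=1$. We call a minimal surface \emph{stable} if $\lambda_1\ge0$ (on $\wh\Sigma$). The index is the usual Morse index of $\Sigma$. If $\Sigma$ is minimal, the graph of $t\xi$ has mean curvature
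\begin{equation}\label{eq:Hgraph}
H=\lambda_1t\xi+O(t^2).
\end{equation}

\section{Hyperbolic Dehn fillings}\label{sec:hyp}

The purpose of this section is to place the thick parts of all the long fillings of $\bM$ in one smooth family of metrics. General references are \cite{Thu} and Chapter~E of \cite{BePe}.

\subsection{The geometric convergence}\label{sec:conv}

Pointed manifolds $M_i$ converge to $\bM$ if every compact subset of $\bM$ embeds in $M_i$, for $i$ large, by base point preserving maps whose pull-back metrics converge smoothly.

Assume that $\bM$ has finite volume. If it is compact, then $M_i=\bM$ for large $i$ by Mostow rigidity. If it has cusps, the theorems of J{\o}rgensen and Thurston say the following. The filling $M_\omega$ is hyperbolic for $|z|$ small. As $z\to0$, it converges to $\bM$ and the lengths of its core geodesics go to $0$. Every sequence of finite volume manifolds converging to $\bM$ is eventually of this form.

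Here the finiteness of $\vol(M_i)$ for large $i$ is automatic. Indeed, let $K\subset\bM$ be bounded by deep horospherical tori. The image in $M_i$ of each torus lies in a tube or a cusp. There it bounds a compact region or cuts off the end of a rank two cusp. This region has finite volume and, being thin, it is on the side opposite to the image of $K$.

\subsection{A family of metrics}

\begin{lem}\label{lem:family}
Let $\bM$ have finite volume and $k\ge1$ cusps. There is a smooth family of symmetric $2$-tensors $g_w$ on $\bM$, for $w$ near $0$ in $\CC^k$, such that $g_0$ is the hyperbolic metric and the following holds. For $|z|$ small there are a point $w(\omega)=z+o(|z|)$ and a map $\phi_\omega:\bM\to M_\omega$ which pulls back the hyperbolic metric to $g_{w(\omega)}$. Moreover
\begin{itemize}
\item on any compact set, $\phi_\omega$ is an embedding for $|z|$ small;
\item for any $\eps>0$ there is a compact set $K$ such that $\phi_\omega(K)$ contains $(M_\omega)_{[\eps,\infty)}$ for $|z|$ small.
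\end{itemize}
\end{lem}

\begin{proof}
Write $\bM=\HH^3/\Gamma$ and lift $\Gamma$ to $SL_2(\CC)$. Let $(\mu_j,\mu_j')$ be a basis of $\Lambda_j$; we view its elements both as complex numbers and as elements of $\Gamma$. The traces of $\mu_1,\dots,\mu_k$ are holomorphic coordinates on the character variety near the holonomy $\rho_0$ (Theorem~1.1 in \cite{MePo} with $n=2$). Since they equal $\pm2$ at $\rho_0$, the functions
$$
w_j=\frac{4-\tr^2\rho(\mu_j)}{4\pi^2\mu_j^2}
$$
are coordinates too. As $\rho_0$ is irreducible, we can choose representations $\rho_w$ with these characters that depend smoothly on $w$.

In Thurston's theorem, $M_\omega=\HH^3/\rho_{w(\omega)}(\Gamma)$ for a point $w(\omega)\to0$, and these groups converge geometrically to $\Gamma$. Let $u_j,u_j'$ be the complex lengths of $\mu_j,\mu_j'$ at this point. If $\omega_j=\infty$, then $u_j=0$. If $\omega_j=p\mu_j+q\mu_j'$, then $pu_j+qu_j'=2\pi i$ and $u_j'/u_j\to\mu_j'/\mu_j$ (see \cite{NeZa}). Since $|q|\le C|\omega_j|$, we get $u_j=2\pi i\mu_j\omega_j^{-1}(1+o(1))$. Now $\tr^2\rho(\mu_j)-4=4\sinh^2(u_j/2)$, so $w_j(\omega)=\omega_j^{-2}(1+o(1))$.

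The representations $\rho_w$ define a bundle with contractible fiber $\HH^3$ over the product of $\bM$ with a ball of $\CC^k$. Its tautological section over $\bM\times\{0\}$ extends to a smooth section. This gives a smooth family of $\rho_w$-equivariant maps $X_w:\HH^3\to\HH^3$ with $X_0=\mathrm{id}$. Let $g_w$ be the pull-back of the metric by $X_w$ and let $\phi_\omega$ be induced by $X_{w(\omega)}$.

Consider a sequence $z_i\to0$, with corresponding $X_i$ and $\rho_i$. Assume that $X_i(x_i)=h_iX_i(y_i)$, with $x_i,y_i$ bounded and $h_i\in\rho_i(\Gamma)$. Along a subsequence $h_i\to\gamma\in\Gamma$. Then $h_i^{-1}\rho_i(\gamma)\to\mathrm{id}$, so $h_i=\rho_i(\gamma)$ for large $i$ because the geometric limit is discrete. Since $X_i$ is eventually injective on each compact set, $x_i=\gamma y_i$. This proves the first item.

For the second one we may assume that $\eps$ is small. Let $K$ be bounded by horospherical tori in the $\eps/2$-thin part. Then $(M_\omega)_{[\eps,\infty)}$ is connected, meets $\phi_\omega(K)$ and misses $\phi_\omega(\partial K)$.
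\end{proof}

If $(g_p)$ is a smooth family of metrics near a surface $\Sigma$, we denote by $L_\Sigma$ the differential at $0$ of $p\mapsto a_{g_p}(\Sigma)$:
\begin{equation}\label{eq:L}
L_\Sigma(p)=\frac12\int_{\wh\Sigma}\tr_{T\Sigma}\Big(\frac{d}{dt}\Big|_{t=0}g_{tp}\Big).
\end{equation}
This expression is continuous for the varifold convergence of $\wh\Sigma$. For the family $(g_w)$ it is a real linear form on $\CC^k$. We define the coefficients of Theorem~A by $L_\Sigma(w)=\operatorname{Re}\sum_jc_j(\Sigma)w_j$.

\section{The quantity $\boA_1$ and the width}\label{sec:A1}

Here we state the results of other authors on which the paper rests, and derive from them three ways of bounding $\boA_1$ from above.

\subsection{Known results}

A sweep-out of a closed Riemannian $3$-manifold $N$ is an $L^1$-continuous path $(E_t)$ of sets of finite perimeter from $\emptyset$ to $N$. Let $W(N)$ be the infimum of $\sup_tP(E_t)$ over all sweep-outs.

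\begin{thm}[Mazet, Rosenberg]\label{th:closed}
If $N$ is closed, then $\boA_1(N)$ is realized and $\boA_1(N)\le W(N)$. Any surface realizing it is either stable, or two-sided of index $1$.
\end{thm}

This is the main theorem of \cite{MaRo1} in the form given in Section~6.1 of \cite{MaRo2}, which uses \cite{KeMaNe}. It is stated there for the Almgren--Pitts width, which is at most $W(N)$ by Theorem~5.1 in \cite{Zho2} (see Section~5.3 of \cite{MaRo2}).

\begin{thm}[Mazet, Rosenberg]\label{th:cusp}
Let $\bM$ be a finite volume hyperbolic $3$-manifold.
\begin{enumerate}
\item The minimal surfaces of index at most $1$ all lie in one compact subset of $\bM$. The number $\boA_1(\bM)$ is realized, and only by such surfaces.
\item Let $K\subset\bM$ be compact and $A_0>0$. There are a compact neighborhood $K'$ of $K$ and a closed Riemannian manifold $D$ containing $K'$ isometrically, such that any minimal surface of $D$ with index at most $1$ and area at most $A_0$ lies in $K'$.
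\item If $M_i\to\bM$, then $\boA_1(\bM)\le\liminf\boA_1(M_i)$. Moreover there is $\eps>0$ such that, for large $i$, the surfaces realizing $\boA_1(M_i)$ lie in $(M_i)_{[\eps,\infty)}$.
\end{enumerate}
\end{thm}

Items (1) and (2) are in Sections~4.2, 6.2 and 6.3 of \cite{MaRo2}, where $D$ is obtained by gluing long fillers (see also \cite{CoHaMaRo}). Item (3) is in Section~8 of \cite{MaRo2}.

\begin{thm}[Sharp]\label{th:sharp}
Let $g_i\to g$ smoothly near a compact subset $K$ of a $3$-manifold. Let $S_i\subset K$ be $g_i$-minimal surfaces with bounded area and index at most $1$. Then a subsequence converges, in the Hausdorff sense and as varifolds with some multiplicity, to a $g$-minimal surface $\Sigma$ of index at most $1$. Along this subsequence:
\begin{enumerate}
\item $a(\Sigma)\le\lim a(S_i)$, and in case of equality $\wh S_i\to\wh\Sigma$ as varifolds;
\item if the $S_i$ are stable, then $\Sigma$ is stable and, for large $i$, $\wh S_i$ is the graph over $\wh\Sigma$ of a function that goes smoothly to $0$.
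\end{enumerate}
\end{thm}

The convergence is Theorem~A.6 in \cite{Sha}. For (1), note that a convergence with multiplicity one is smooth, so two-sided surfaces can converge to a one-sided one only with multiplicity at least $2$. In (2) the convergence is smooth by the curvature estimates of \cite{Sch}. Since $S_i$ is embedded and connected, it then has one sheet over $\Sigma$, or possibly two if $\Sigma$ is one-sided.

\subsection{Barriers}

The next lemma is essentially contained in \cite{MaRo1}; the argument originates in \cite{MaNe} (see also \cite{Son1}).

\begin{lem}\label{lem:barrier}
Let $N$ be closed Riemannian or finite volume hyperbolic.
\begin{enumerate}
\item If $S\subset N$ is a closed connected embedded non separating surface, then $\boA_1(N)\le a(S)$.
\item Let $(S_t)_{|t|\le\tau}$ be closed connected surfaces foliating a product region. Assume that $H<0$ on $S_\tau$ and $H>0$ on $S_{-\tau}$, for the normal pointing towards increasing $t$. Then $\boA_1(N)\le\max_t|S_t|$. If $N$ is closed and $\boA_1(N)>\max(|S_\tau|,|S_{-\tau}|)$, then $W(N)\le\max_t|S_t|$.
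\end{enumerate}
\end{lem}

\begin{proof}
First let $N$ be closed. For (1), minimize the area in the homology class of $S$, with integer coefficients if $S$ is two-sided and modulo $2$ otherwise. In both cases a component $\Sigma$ of the minimizer satisfies $a(\Sigma)\le a(S)$.

For (2), it is enough by Theorem~\ref{th:closed} to prove the last assertion. By (1) the leaves separate. So the complement of the product region consists of two strictly mean convex domains; let $\Omega$ be one of them.

Suppose that $\Omega$ contains a minimal surface $T$. Cut $\Omega$ along $T$ and keep the piece containing $\partial\Omega$. This piece is mean convex and $\partial\Omega$ is non zero in its integral homology. A component of an area minimizer in this class is either an interior two-sided minimal surface or a copy of $\wh T$. Hence $\boA_1(N)\le|\partial\Omega|$, contrary to our assumption.

By Theorem~2.7 in \cite{Zho1}, a strictly mean convex domain whose width, for sweep-outs starting at its boundary, exceeds $|\partial\Omega|$ contains a minimal surface. So for any $\eps>0$, $\Omega$ is swept out from $\partial\Omega$ by surfaces of area at most $|\partial\Omega|+\eps$. Joining the sweep-outs of the two domains by $(S_t)$ gives $W(N)\le\max|S_t|+\eps$.

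If $N$ has cusps, we carry the surfaces to closed fillings of $N$ by the maps $\phi_\omega$. The hypotheses still hold for $|z|$ small, and we conclude with Theorem~\ref{th:cusp}(3).
\end{proof}

\begin{lem}\label{lem:unstable}
Let $(g_p)$ be a smooth family of metrics on a neighborhood $U$ of a two-sided unstable $g_0$-minimal surface $S$. If $(U,g_p)$ embeds isometrically in a manifold $N_p$ which is closed or finite volume hyperbolic, then $\boA_1(N_p)\le|S|_{g_p}+o(|p|)$ as $p\to0$.
\end{lem}

\begin{proof}
Let $S_t$ be the graph of $t\xi$. By \eqref{eq:Hgraph} we can fix $\tau$ such that $|S_t|_{g_0}<|S|_{g_0}$ for $0<|t|\le\tau$ and Lemma~\ref{lem:barrier}(2) applies for all small $p$. The maximum of $|S_t|_{g_p}$ is attained at some $t_p$, and $t_p\to0$. Then
$$
|S_{t_p}|_{g_p}-|S|_{g_p}\le|S_{t_p}|_{g_0}-|S|_{g_0}+C|t_p||p|\le C|t_p||p|,
$$
which gives the result.
\end{proof}

\subsection{An upper bound by the volume}

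\begin{prop}\label{prop:upvol}
The upper bound of Theorem~B(3) holds. In particular, $\limsup_{z\to0}\boA_1(M_\omega)\le2\vol(\bM)$ for the fillings of a non compact finite volume manifold $\bM$.
\end{prop}

\begin{proof}
Let $M$ be closed and let $E_r$ be the set of points at distance less than $r$ from a shortest closed geodesic. Its unit normal bundle has measure $2\pi\ell$. Let $m(r)\le2\pi\ell$ be the measure of the set of unit normals whose cut distance exceeds $r$. The function $m$ is non increasing, so
$$
V\ge\vol(E_r)=\int_0^rm(s)\sinh s\cosh s\,ds\ge\tfrac12m(r)\sinh^2r .
$$
By the coarea formula $P(E_r)=m(r)\sinh r\cosh r$ for almost every $r$. Thus
$$
P(E_r)^2=m^2\sinh^2r+m^2\sinh^4r\le4\pi\ell V+4V^2 .
$$
By lower semi-continuity of the perimeter, the bound holds for every $r$. Since $(E_r)$ is a sweep-out, Theorem~\ref{th:closed} gives the estimate. If $M$ has cusps, we apply this to closed fillings, for which $\ell\to0$, and use \eqref{eq:NZ} and Theorem~\ref{th:cusp}(3).
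\end{proof}

\section{Stable minimal surfaces}\label{sec:stable}

Near a stable surface, the search for minimal surfaces is a problem in one variable. This reduction is classical. It is used in \cite{Son2}, and in Section~4 of \cite{CoHuLoVa} together with the analyticity argument that we follow in Lemma~\ref{lem:finite}. What we need in addition is the dependence on the metric.

\subsection{The reduced area}

\begin{lem}\label{lem:reduc}
Let $\Sigma$ be a stable minimal surface for a hyperbolic metric $g_0$ and let $(g_p)$ be a smooth family of metrics near $\Sigma$. There is a smooth family of functions $u_{s,p}$ on $\wh\Sigma$, for $|s|\le s_0$ and $p$ small, with $u_{0,0}=0$, $\partial_su_{0,0}=\xi$ and $\partial_su_{s,p}>0$, such that their graphs $\Sigma_{s,p}$ and the function $f(s,p)=|\Sigma_{s,p}|_{g_p}$ have the following properties.
\begin{enumerate}
\item The $g_p$-mean curvature of $\Sigma_{s,p}$ is $\partial_sf(s,p)$ times a positive function.
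\item Any $g_p$-minimal graph with small $C^3$ norm is one of the $\Sigma_{s,p}$.
\item $\partial_pf(s,p)$ is the derivative of the area of the fixed surface $\Sigma_{s,p}$ when only the metric varies.
\item $f(\cdot,0)$ is real analytic.
\item If $(s_i,p_i)\to0$ and $\partial_sf(s_i,p_i)=0$, then
$$f(s_i,p_i)=a(\Sigma)+L_\Sigma(p_i)+o(|p_i|).$$
\end{enumerate}
\end{lem}

\begin{proof}
All graphs are taken with respect to $g_0$. Let $\boE(u,p)$ be the gradient in $L^2(\wh\Sigma,g_0)$ of the $g_p$-area of the graph of $u$. It equals the mean curvature times a positive function, and it is a smooth map from a neighborhood of $0$ in $C^{2,1/2}\times\R^n$ to $C^{0,1/2}$. Its differential in $u$ at the origin is the operator of $Q$. This operator is invertible on $\xi^\perp$ since $\lambda_2>\lambda_1\ge0$.

By the implicit function theorem there is a unique small $v_{s,p}\perp\xi$ such that $u_{s,p}=s\xi+v_{s,p}$ satisfies $\boE(u_{s,p},p)\in\R\xi$. Differentiating this relation gives $\partial_sv_{0,0}=0$. The derivatives of $v$ are orthogonal to $\xi$, so $\boE(u_{s,p},p)=\partial_sf(s,p)\xi$ and the variation of $u$ does not contribute to $\partial_pf$. This proves (1), (2) and (3).

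In Fermi coordinates the hyperbolic metric is $dt^2$ plus a polynomial in $\cosh t$ and $\sinh t$. So $\boE(\cdot,0)$ and the area are analytic in $u$, and the analytic implicit function theorem gives (4).

In (5) we have $|\partial_sf(s_i,0)|\le C|p_i|$. The analytic function $\partial_sf(\cdot,0)$ vanishes at $0$, so its absolute value is monotone on a small interval on each side of $0$. Hence $|f(s_i,0)-f(0,0)|\le C|s_i||p_i|$. Finally (3) gives $f(s_i,p_i)-f(s_i,0)=L_\Sigma(p_i)+o(|p_i|)$.
\end{proof}

\begin{lem}\label{lem:finite}
Let $\bM$ be a non compact finite volume hyperbolic manifold and $A_0>0$. Then $\bM$ contains only finitely many stable minimal surfaces with $a\le A_0$. For none of them is $f(\cdot,0)$ constant.
\end{lem}

\begin{proof}
By Theorems~\ref{th:cusp}(1) and \ref{th:sharp}, the set $\boS$ of these surfaces is compact for the Hausdorff distance. So is the set $\boF$ of its non isolated points. If $\Sigma\in\boF$, Theorem~\ref{th:sharp}(2) and Lemma~\ref{lem:reduc} show that zeros of $\partial_sf(\cdot,0)$ accumulate at $0$. So $f(\cdot,0)$ is constant.

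Conversely, assume that $f(\cdot,0)$ is constant. The surfaces $\Sigma_{s,0}$, $s\ne0$, are embedded, two-sided and minimal, with area $a(\Sigma)$. They are stable since they carry a positive Jacobi field. Together with $\Sigma$, they belong to $\boF$ and fill a neighborhood of $\Sigma$.

The union of the elements of $\boF$ is therefore compact and open in $\bM$. So it is empty and $\boS$ is finite.
\end{proof}

\subsection{The mixed surfaces}

\begin{lem}\label{lem:mixed}
A two-sided minimal surface $\Sigma$ in a hyperbolic manifold is mixed if and only if it is stable and, for one choice of $\nu$, $\partial_sf(s,0)>0$ for all small $s\ne0$. In that case $\lambda_1=0$. If moreover the manifold has finite volume and $\Sigma$ realizes $\boA_1$, then $\Sigma$ separates.
\end{lem}

\begin{proof}
The condition is sufficient by Lemma~\ref{lem:reduc}(1). Assume that $\Sigma$ is mixed and choose $\nu$ so that the other leaves of the foliation have $H>0$. Consider a small graph disjoint from $\Sigma$. It touches from below the highest leaf that it meets, so it has $H>0$ at some point. Applying this to the graphs of $\pm t\xi$, we get $\lambda_1=0$ from \eqref{eq:Hgraph}. Applying it to $\Sigma_{s,0}$, we get $\partial_sf(s,0)>0$. Finally $|\Sigma_{s,0}|<|\Sigma|$ for $s<0$, so the last assertion follows from Lemma~\ref{lem:barrier}(1).
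\end{proof}

For a mixed surface we always choose $\nu$ and $s_0$ such that $\partial_sf(s,0)>0$ for $0<|s|\le s_0$. Let $U_\Sigma$ be the union of the leaves $\Sigma_{s,0}$, $|s|<s_0/2$. By the maximum principle, $\Sigma$ is the only $g_0$-minimal surface in $U_\Sigma$.

\begin{defn}\label{def:disappear}
A mixed surface $\Sigma$ disappears for $g_p$ if $(U_\Sigma,g_p)$ contains no minimal surface. It disappears in $M_\omega$ if it disappears for $g_{w(\omega)}$.
\end{defn}

For $p$ small we have
\begin{equation}\label{eq:disappear}
\Sigma\text{ disappears for }g_p\iff\partial_sf(\cdot,p)>0\text{ on }[-s_0,s_0].
\end{equation}
Indeed $\partial_sf(s_0,p)>0$. So if the right hand side fails, $\partial_sf(\cdot,p)$ has a zero. This zero goes to $0$ with $p$ and gives a minimal leaf in $U_\Sigma$. If the right hand side holds, $U_\Sigma$ is covered by the leaves $\Sigma_{s,p}$, which all have $H>0$, and the maximum principle excludes a minimal surface. In particular, for small $p$, the notion does not depend on the choice of $s_0$.

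\section{The upper estimate}\label{sec:upper}

In this section and the next one, $\bM$ and $\boM$ are as in Theorem~A. By Lemmas~\ref{lem:finite} and \ref{lem:mixed}, $\boM$ contains finitely many mixed surfaces. The forms $L_\Sigma$, $\Sigma\in\boM$, are uniformly bounded by \eqref{eq:L} and Theorem~\ref{th:cusp}(1). The surfaces realizing $\boA_1(\bM)$ belong to $\boM$ by Proposition~\ref{prop:upvol}, so Theorem~A is clear for $z=0$.

We fix a sequence of fillings $M_i$ with $z_i\to0$ and $z_i\neq0$. We write $w_i$ and $\phi_i$ for the points and maps given by Lemma~\ref{lem:family}. Passing to a subsequence, we assume that the set $\boZ\subset\boM$ of surfaces that disappear in $M_i$ does not depend on $i$.

\begin{prop}\label{prop:upper}
For any $\Sigma\in\boM\setminus\boZ$,
$$\boA_1(M_i)\le a(\Sigma)+L_\Sigma(w_i)+o(|w_i|).$$
\end{prop}

\begin{proof}
If $\Sigma$ is one-sided, then $\phi_i(\Sigma)$ is one-sided, so it does not separate. Lemma~\ref{lem:barrier}(1) gives $\boA_1(M_i)\le a_{g_{w_i}}(\Sigma)$, which implies the estimate. If $\Sigma$ is two-sided and unstable, we use Lemma~\ref{lem:unstable}.

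Assume now that $\Sigma$ is two-sided and stable. We claim that $\partial_sf(\cdot,w_i)$ has a zero $s_i\to0$. If $\Sigma$ is mixed, this follows from \eqref{eq:disappear} since $\Sigma\notin\boZ$. Otherwise, $0$ is an isolated zero of $\partial_sf(\cdot,0)$ by Lemma~\ref{lem:finite}, and this function changes sign there by Lemma~\ref{lem:mixed}. The claim then follows from the intermediate value theorem. Thus $\phi_i(\Sigma_{s_i,w_i})$ is a minimal surface of $M_i$, and Lemma~\ref{lem:reduc}(5) gives its area.
\end{proof}

\section{The lower estimate}\label{sec:lower}

We now prove the opposite inequality and finish the proof of Theorem~A.

\subsection{The limit surfaces}

By Theorem~\ref{th:cusp} and Lemma~\ref{lem:family}, there is a compact set $K\subset\bM$ with the following properties. Its interior contains all the elements of $\boM$ and the closures of the sets $U_\Sigma$, $\Sigma\in\boZ$. For large $i$, it also contains a $g_{w_i}$-minimal surface $T_i$ such that $\phi_i(T_i)$ realizes $\boA_1(M_i)$.

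\begin{lem}\label{lem:L}
The set $\boM\setminus\boZ$ is not empty and $a$ has a minimum $A$ on it. Let $\boL\subset\boM\setminus\boZ$ be the set where $a=A$. Then $m(w)=\min_{\Sigma\in\boL}L_\Sigma(w)$ is attained for each $w$, and $m$ is Lipschitz and positively homogeneous.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:upvol} and Theorem~\ref{th:sharp}, a subsequence of $(T_i)$ converges to some $\Sigma\in\boM$. We have $\Sigma\notin\boZ$, since otherwise $T_i\subset U_\Sigma$ for large $i$.

Likewise any sequence in $\boM\setminus\boZ$ subconverges to an element of $\boM\setminus\boZ$, because each $\Sigma\in\boZ$ is the only minimal surface in $U_\Sigma$. So by Theorem~\ref{th:sharp}(1), $a$ has a minimum and $\{\wh\Sigma,\ \Sigma\in\boL\}$ is a compact set of varifolds. The assertions on $m$ follow from \eqref{eq:L}.
\end{proof}

\subsection{A path of metrics}

\begin{prop}\label{prop:lower}
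We have $\boA_1(M_i)\ge A+m(w_i)-o(|w_i|)$.
\end{prop}

\begin{proof}
Let $K'\subset D$ be given by Theorem~\ref{th:cusp}(2) for $K$ and $A_0=2\vol(\bM)$. We still denote by $g_0$ the metric of $D$. Let $\chi$ be a cut-off function supported in the interior of $K'$ and equal to $1$ on $K$.

Each surface of the finite set $\boZ$ has a point that lies on none of the others. Working near these points, we find a smooth function $\psi$ on $D$ such that $\int_\Sigma\xi\,\partial_\nu\psi>0$ for all $\Sigma\in\boZ$. For $p=(w,\sigma)$ small in $\CC^k\times\R$, we define
$$
g_p=e^{2\sigma\psi}\big(g_0+\chi(g_w-g_0)\big),\qquad F(p)=\boA_1(D,g_p).
$$
The function $F$ is lower semi-continuous by Theorems~\ref{th:closed} and \ref{th:sharp}. Moreover $F(w_i,0)\le\boA_1(M_i)$ because $T_i\subset K$. We join $0$ to $(w_i,0)$ by the path
$$
\gamma_i(t)=\big(tw_i,\ t(1-t)|w_i|^{3/2}\big),\qquad0\le t\le1 .
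$$

\begin{claim}\label{cl:dead}
For large $i$ and $0<t\le1$, every $\Sigma\in\boZ$ disappears for $g_{\gamma_i(t)}$.
\end{claim}

\begin{proof}
Let $f(s,w,\sigma)$ be the reduced area of $\Sigma$ and $b=\partial_sf$. By Lemma~\ref{lem:reduc}(3), $\partial_\sigma f(s,0,0)=2\int_{\Sigma_{s,0}}\psi$. Hence $\partial_\sigma b(0,0,0)=2\int_\Sigma\xi\,\partial_\nu\psi>0$. So there are $s_1,c>0$ such that $\partial_\sigma b\ge c$ for $|s|\le s_1$ and $p$ small.

The second derivative of $t\mapsto b(s,tw_i,0)$ is $O(|w_i|^2)$. Comparing this function with its chord, we get for $|s|\le s_1$
$$
b(s,\gamma_i(t))\ge(1-t)\,b(s,0,0)+t\,b(s,w_i,0)+t(1-t)\big(c|w_i|^{3/2}-C|w_i|^2\big).
$$
The first term is non negative since $\Sigma$ is mixed. The second is positive by \eqref{eq:disappear}, and the third is non negative for large $i$. For $s_1\le|s|\le s_0$ and large $i$, $b(s,\gamma_i(t))$ is positive by continuity. We conclude with \eqref{eq:disappear}.
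\end{proof}

\begin{claim}\label{cl:limit}
Let $p_j\to0$ be such that all the elements of $\boZ$ disappear for $g_{p_j}$ and $\limsup F(p_j)\le A$. Let $S_j$ realize $F(p_j)$. Then, along a subsequence, $F(p_j)\to A$ and $\wh S_j\to\wh\Sigma$ as varifolds for some $\Sigma\in\boL$.
\end{claim}

\begin{proof}
A subsequence converges to a minimal surface $\Sigma$ of $(D,g_0)$ with index at most $1$ and $a(\Sigma)\le\lim F(p_j)\le A$. By the choice of $D$, $\Sigma$ lies in $K'$, so $\Sigma\in\boM$. It is not in $\boZ$, since otherwise $S_j\subset U_\Sigma$ for large $j$. Hence $a(\Sigma)\ge A$, and we are in the equality case of Theorem~\ref{th:sharp}(1).
\end{proof}

Assume that the proposition is false. Then there is $\eps>0$ such that, along a subsequence, $F(w_i,0)<A+m(w_i)-\eps|w_i|$. Define $G_i(0)=0$ and
$$
G_i(t)=F(\gamma_i(t))-A-t\big(m(w_i)-\eps|w_i|\big),\qquad0<t\le1 .
$$
The two claims give $\liminf_{t\to0^+}F(\gamma_i(t))\ge A$. So $G_i$ is lower semi-continuous on $[0,1]$. Since $G_i(1)<0$, it has a negative minimum at some $t_i\in(0,1]$.

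Let $p_i=\gamma_i(t_i)$ and let $S_i$ realize $F(p_i)$. As $G_i(t_i)<0$, we have $\limsup F(p_i)\le A$. By the claims we can assume that $\wh S_i\to\wh\Sigma$ with $\Sigma\in\boL$. By Theorem~\ref{th:closed} we can also assume that one of the two following cases occurs for all $i$.

Suppose first that $S_i$ is stable. By Theorem~\ref{th:sharp}(2) and Lemma~\ref{lem:reduc}, $\wh S_i=\Sigma_{s_i,p_i}$ with $s_i\to0$, and $F(p_i)=A+L_\Sigma(p_i)+o(|p_i|)$. Since $|p_i-(t_iw_i,0)|\le t_i|w_i|^{3/2}$, this gives
$$
F(p_i)\ge A+t_i\big(m(w_i)-o(|w_i|)\big).
$$
So $G_i(t_i)>0$ for large $i$, which is a contradiction.

Suppose now that $S_i$ is two-sided and unstable. For fixed $i$, Lemma~\ref{lem:unstable} gives
$$
F(\gamma_i(t))\le F(p_i)+(t-t_i)d_i+o(|t-t_i|),\qquad d_i=\frac d{dt}\Big|_{t=t_i}|S_i|_{g_{\gamma_i(t)}} .
$$
Since $G_i(t)\ge G_i(t_i)$ for $t<t_i$, we obtain $d_i\le m(w_i)-\eps|w_i|$. On the other hand $p_i\to0$, $\gamma_i'(t_i)=(w_i,0)+O(|w_i|^{3/2})$ and $S_i\to\wh\Sigma$ as varifolds. So
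$$
d_i=L_\Sigma(w_i)+o(|w_i|)\ge m(w_i)-o(|w_i|).
$$
This is again a contradiction.
\end{proof}

\subsection{The asymptotic formula}

\begin{proof}[Proof of Theorem~A]
It is enough to show that any sequence $z_i\to0$, $z_i\ne0$, has a subsequence along which the statement holds. So we may assume that $\boZ$ is constant and that $w_i/|w_i|$ converges to some $e$. By Lemma~\ref{lem:L}, $A(\omega)=A$ and $\boL(\omega)=\boL$ along the sequence.

Choose $\Sigma\in\boL$ with $L_\Sigma(e)=m(e)$. Then $L_\Sigma(w_i)=m(w_i)+o(|w_i|)$. Propositions~\ref{prop:upper} and \ref{prop:lower} now give $\boA_1(M_i)=A+m(w_i)+o(|w_i|)$. Since $m$ is Lipschitz and $w_i=z_i+o(|z_i|)$, this is the formula.
\end{proof}

\begin{proof}[Proof of the Corollary]
By Section~\ref{sec:conv} we may assume that $\bM$ has cusps and that the $M_i$ are fillings of it. The number $A(\omega)$ depends only on which mixed surfaces disappear, so it takes finitely many values. The least one is $\boA_1(\bM)$, obtained for $z=0$. It is the only value if some surface realizing $\boA_1(\bM)$ is not mixed. By Theorem~A, $\boA_1(M_\omega)-A(\omega)=O(|z|)$, and \eqref{eq:NZ} finishes the proof.
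\end{proof}

\begin{remarq}\label{rem:jump}
Suppose that a mixed surface $\Sigma$ is the only one realizing $\boA_1(\bM)$, and that the linear form $\beta=\partial_w\partial_sf(0,0)$ is not zero. Then $\boA_1$ is not continuous at $\bM$. Indeed, the directions of long primitive vectors of $\Lambda_j$ are dense. So, filling one suitable cusp, we find a sequence with $\beta(w_i)\ge\eps|w_i|$. Since
$$\partial_sf(s,w)\ge\partial_sf(s,0)+\beta(w)-C(|s|+|w|)|w|,$$
$\Sigma$ disappears along this sequence by \eqref{eq:disappear}. Theorem~A then gives $\liminf\boA_1(M_i)>\boA_1(\bM)$.
\end{remarq}

\section{Manifolds of large volume}\label{sec:large}

This section contains the proof of Theorem~B. It uses the following estimate, which is proved in Appendix~\ref{sec:app}.

\begin{lem}\label{lem:gap}
There is $\eta\in(0,1)$ with the following property. Let $S$ be a closed connected two-sided immersed surface in a hyperbolic $3$-manifold, with constant mean curvature $|H|\le\eta$. If $Q(\zeta)\ge-\eta\big(\int_S\zeta\big)^2$ for all $\zeta$, then $|S|>2\pi+\eta$.
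\end{lem}

We set $\alpha=2\pi+\eta$. In particular, any stable minimal surface satisfies $a(\Sigma)>\alpha$.

\subsection{The compact case}

\begin{lem}\label{lem:profile}
Let $M$ be a closed Riemannian $3$-manifold of volume $V$. Let $\Phi:[0,V]\to\R$ be $C^1$ and piecewise $C^2$, with $\Phi(0)=\Phi(V)=0$ and $\Phi(V/2)>W(M)$. Then there are $v\in(0,V)$ and a closed connected two-sided embedded surface $S$ such that
$$
|S|<\Phi(v),\qquad H=\Phi'(v),\qquad Q(\zeta)\ge\Phi''(v)\Big(\int_S\zeta\Big)^2\text{ for all }\zeta .
$$
Here $\Phi''$ is the right derivative of $\Phi'$.
\end{lem}

\begin{proof}
The functional $P(E)-\Phi(\vol E)$ has a minimizer $E$ among sets of finite perimeter. Any sweep-out contains a set of volume $V/2$, so the minimum is negative. Hence $v=\vol E\in(0,V)$ and $P(E)<\Phi(v)$. The set $E$ is isoperimetric, so its boundary is smooth; let $S$ be a component of it. The first variation gives $H=\Phi'(v)$.

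Let $E_t$ be obtained by moving $S$ with normal speed $\zeta$; we may assume that $\int\zeta\ge0$. The second derivative of $P(E_t)-H\vol E_t$ at $t=0$ is $Q(\zeta)$. So, as $t\to0^+$, the functional changes by $\frac{t^2}2\big(Q(\zeta)-\Phi''(v)(\int\zeta)^2\big)+o(t^2)$. This must be non negative.
\end{proof}

\begin{prop}\label{prop:width}
A closed hyperbolic $3$-manifold $M$ of volume $V$ satisfies $W(M)\ge2\pi(1-e^{-V/2\pi})$. There is $V_0$ such that $W(M)\ge\alpha$ if $V>V_0$.
\end{prop}

\begin{proof}
If $W(M)<\alpha$, we apply Lemma~\ref{lem:profile} to $\Phi(v)=4\alpha v(V-v)/V^2$. We have $\Phi\le\alpha$, $|\Phi'|\le4\alpha/V$ and $\Phi''=-8\alpha/V^2$. For $V$ larger than some $V_0$, the surface $S$ contradicts Lemma~\ref{lem:gap}. This proves the second assertion.

For the first one, let $\kappa=2\pi e^{-V/2\pi}$ and $r_1=V/4\pi$, so that $\kappa e^{2r_1}=2\pi$. For $|r|\le r_1$ we define
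$$
v(r)=\frac V2+2\pi r-\frac\kappa2\sinh2r,\qquad\Phi(v(r))=v'(r)=2\pi-\kappa\cosh2r>0 .
$$
Since $\frac d{dr}=\Phi\frac d{dv}$, we find
\begin{equation}\label{eq:ode}
\Phi'=\frac{-2\kappa\sinh2r}{2\pi-\kappa\cosh2r},\qquad\Phi\Phi''+\Phi'^2=4-\frac{8\pi}\Phi .
\end{equation}
As $\Phi<2\pi$, we have $\Phi''<0$. At $r=r_1$ we have $\Phi=\kappa\sinh2r_1=2(V-v)$ and $\Phi'=-2$, and the situation at $-r_1$ is symmetric. So $\Phi$ extends, by $2v$ and $2(V-v)$, to a concave $C^1$ function on $[0,V]$ with $|\Phi'|\le2$.

Suppose that $W(M)<2\pi-\kappa=\Phi(V/2)$ and let $S$ be given by Lemma~\ref{lem:profile}. By the Gauss equation, $K_S\le-1+H^2/4\le0$. If $K_S$ vanished identically, $S$ would be umbilic with $|H|=2$. It would then be covered by a horosphere, which is impossible since $\pi_1(M)$ has no parabolic element. So $\chi(S)\le-2$. The Gauss equation also gives $2-|\mathrm{II}|^2=4-H^2+2K_S$. Therefore
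$$
\Phi''(v)|S|^2\le Q(1)\le(4-\Phi'(v)^2)|S|-8\pi .
$$
We divide by $|S|$ and use $|S|<\Phi(v)$ and $\Phi''\le0$. This gives, at $v$,
$$
\frac{8\pi}\Phi<4-\Phi'^2-\Phi\Phi'' .
$$
On the curved part this contradicts \eqref{eq:ode}. On the linear parts it is absurd, since the right hand side vanishes.
\end{proof}

\subsection{The infinite volume case}

\begin{prop}\label{prop:infinite}
Any minimal surface $\Sigma$ in a hyperbolic $3$-manifold $M$ of infinite volume satisfies $a(\Sigma)>\alpha$.
\end{prop}

\begin{proof}
We can assume that $\Sigma$ is not stable. If it is two-sided and non separating, we lift it to the associated infinite cyclic cover, where it separates. In all cases, $\Sigma$ now has a side of infinite volume. We push $\wh\Sigma$ into this side as the graph of $t\xi$. By \eqref{eq:Hgraph} we obtain a domain $\Omega$ of infinite volume whose boundary is compact, strictly mean convex and satisfies $|\partial\Omega|<a(\Sigma)$.

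Fix $0<h<\min(\eta,\min_{\partial\Omega}H)$. Among the subsets $Y\subset\Omega$, we minimize
$$
J(Y)=P(Y)+h\vol(\Omega\setminus Y),
$$
where the perimeter is taken in $M$. A minimizer $Y$ exists by compactness and lower semi-continuity in $L^1_{loc}$, and $J(Y)\le J(\Omega)=|\partial\Omega|$.

Let $\Omega_t$ be the set of points of $\Omega$ at distance more than $t$ from $\partial\Omega$. Near $\partial\Omega$, the outward normals of these domains form a unit vector field with divergence larger than $h$. By the divergence theorem, for almost every small $t$ we have $J(Y\cap\Omega_t)<J(Y)$ unless $\vol(Y\setminus\Omega_t)=0$. So $Y$ avoids a collar of $\partial\Omega$.

By the regularity theory, $S=\partial Y$ is then a smooth properly embedded surface with $H=h$, and $Q\ge0$ on compactly supported functions. It is not empty because $\Omega\setminus Y$ has finite volume. If $S$ has a compact component, Lemma~\ref{lem:gap} gives $\alpha<|S|\le|\partial\Omega|<a(\Sigma)$. So it remains to prove the following claim. Its proof compares areas in a cusp, in the spirit of \cite{HuWa} and of Section~8.1 of \cite{MaRo2}.

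\begin{claim}
Every component of $S$ is compact.
\end{claim}

By the monotonicity formula, an embedded ball of radius $r\le1$ centered on $S$ contains an area at least $cr^2$ of $S$. As $|S|$ is finite, $S\cap M_{[\eps,\infty)}$ is compact for every $\eps>0$. So a component of $S$ meets only finitely many components of the Margulis thin part. Tubes are relatively compact, so a non compact component must go arbitrarily deep into some cusp.

We write this cusp as $Z=B\times[1,\infty)$ with the metric $y^{-2}(g_B+dy^2)$, where $(B,g_B)$ is a flat torus or a flat cylinder. Making the cusp smaller, we may assume that it lies in the interior of $\Omega$ and that $S$ meets every level $B\times\{y\}$. For each integer $n\ge2$, take a point of $S$ at level $n$. For some $r_0>0$ depending on $B$, the balls of radius $r_0/n$ around these points are embedded and contained in $\{|y-n|<1/2\}$. Summing their contributions, we get for all $R\ge1$
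\begin{equation}\label{eq:tail}
|S\cap\{y>R\}|\ge c'/R .
\end{equation}

Let $E=Z\setminus Y$; it has finite volume. We check that, up to a null set, $E$ lies over a compact part of $B$. There is nothing to prove for a torus, so let $B$ be a cylinder with axial coordinate $x$. The slab $\{y\le2\}$ lies in a thick part, so it meets $S$ in a compact set. Its two ends have infinite volume. Hence $E\cap\{y\le2\}\subset\{|x|<d\}$ for some $d$, which we choose generic.

The unit vector field $y\partial_x$ is divergence free and normal to $\{x=\pm d\}$. We apply the divergence theorem to it on $E\cap\{x>d\}$ and on $E\cap\{x<-d\}$. These sets have finite volume, so there is no contribution at infinity. We get $|E\cap\{|x|=d\}|\le|S\cap Z\cap\{|x|>d\}|$. So adding $E\cap\{|x|>d\}$ to $Y$ does not increase the perimeter. By minimality of $J(Y)$, this set has volume zero.

Finally we compare $Y$ with $Y\cup\{y>R\}$. For almost every $R$, this gives
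$$
|S\cap\{y>R\}|\le|E\cap\{y=R\}|\le C/R^2,
$$
which contradicts \eqref{eq:tail} for $R$ large.
\end{proof}

\subsection{The continuity without volume bound}

\begin{proof}[Proof of Theorem~B]
We start with (2) and (3). The upper bound is Proposition~\ref{prop:upvol} and the infinite volume case is Proposition~\ref{prop:infinite}. For the remaining lower bounds we may assume that $V<\infty$ and $\boA_1(M)<\alpha$. By Lemma~\ref{lem:gap}, a surface $\Sigma$ realizing $\boA_1(M)$ is not stable.

If $M$ is closed, $\Sigma$ is two-sided by Theorem~\ref{th:closed}. The graphs of $t\xi$, for small $t\neq0$, have area less than $|\Sigma|$. So the last assertion of Lemma~\ref{lem:barrier} gives $W(M)\le\boA_1(M)$. By Proposition~\ref{prop:width}, we get $V\le V_0$ and $\boA_1(M)\ge2\pi(1-e^{-V/2\pi})$.

If $M$ has cusps, we notice that $\Sigma$ is not mixed. By the Corollary, $\boA_1(M)$ is the limit of $\boA_1$ along closed fillings, whose volumes converge to $V$. The two inequalities pass to the limit.

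We now prove (1). If $\bM$ has infinite volume, then $\vol(M_i)\to\infty$, and by (2) both sides equal $\alpha$ for large $i$. If $\bM$ has finite volume, so does $M_i$ for large $i$ (Section~\ref{sec:conv}). When $\boA_1(\bM)\ge\alpha$ we conclude by lower semi-continuity. When $\boA_1(\bM)<\alpha$, the surfaces realizing it are not stable, hence not mixed, and the Corollary applies.
\end{proof}

\begin{remarq}\label{rem:trunc}
Item (1) is false if $\alpha$ is replaced by any number larger than $4\pi$. A Fuchsian manifold of genus $2$ has $\boA_1=4\pi$. When its base point goes to infinity it converges to $\HH^3$, for which $\boA_1=+\infty$.
\end{remarq}

\appendix

\section{An area gap for almost stable surfaces}\label{sec:app}

We prove Lemma~\ref{lem:gap}. The argument is by contradiction, so it gives no explicit value for $\alpha$ or $V_0$.

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
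Suppose that there is a sequence of surfaces $S$ satisfying the hypotheses with $\eta\to0$ and $|S|\le2\pi+\eta$. We omit the index of the sequence.

The first eigenvalue of $Q$ is at least $-\eta|S|$. This implies that $|\mathrm{II}|$ is uniformly bounded. Indeed, otherwise we lift the surfaces and their first eigenfunctions to $\HH^3$ and rescale at a maximum of $|\mathrm{II}|$. In the limit we get a complete non flat two-sided stable minimal surface in $\R^3$, which does not exist \cite{FiSc}. By elliptic regularity, the derivatives of $\mathrm{II}$ are uniformly bounded too.

Let $k_1,k_2$ be the principal curvatures and set
$$
q=\tfrac14(k_1-k_2)^2,\qquad c=1-\tfrac14H^2,\qquad u=q-c .
$$
Then $K_S=-c-q=-2c-u$ and $Q(\zeta)=\int|\nabla\zeta|^2-2u\zeta^2$. Since $K_S<0$ and $S$ is orientable, the Gauss--Bonnet formula gives
\begin{equation}\label{eq:GB}
\int u\ge4\pi-2c|S|\ge-2\eta .
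\end{equation}
The quadratic form $\widetilde Q(\zeta)=Q(\zeta)+\eta(\int\zeta)^2$ is non negative, and $\widetilde Q(1)=-2\int u+\eta|S|^2$. With \eqref{eq:GB}, this shows that $\widetilde Q(1)\to0$, $\int u\to0$ and $|S|\to2\pi$.

Since $\widetilde Q(u)$ is bounded, the Cauchy--Schwarz inequality for $\widetilde Q$ gives
$$
-2\int u^2+\eta|S|\int u=\widetilde Q(1,u)\to0 .
$$
So $\int u^2\to0$. As $\Delta u$ is bounded, $\int|\nabla q|^2=-\int u\Delta u\to0$.

On the other hand, the Hopf differential of $S$ is holomorphic because $H$ is constant. So $\Delta\ln q=4K_S$ where $q\ne0$, and $q\Delta q-|\nabla q|^2=4K_Sq^2$ everywhere. Integrating this identity, we obtain
$$
\int|\nabla q|^2=2\int(c+q)q^2 .
$$
Now $c\to1$, $q$ is bounded and $q-1\to0$ in $L^2$. So the right hand side converges to $8\pi$, which is a contradiction.
\end{proof}

\end{document}
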